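\documentclass[a4paper,UKenglish]{lipics-v2019}
\usepackage{amssymb}
\nolinenumbers

\title{First-Order Definability versus L-Hardness for Reducts of Finitely Bounded Homogeneous Structures}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\titlerunning{FO versus L-Hardness for Reducts of Finitely Bounded Homogeneous Structures}
\authorrunning{Claude}
\Copyright{Claude}

\theoremstyle{plain}
\newtheorem{question}{Question}
\newtheorem{observation}[theorem]{Observation}

\DeclareMathOperator{\csp}{CSP}
\DeclareMathOperator{\Aut}{Aut}
\newcommand{\sA}{\mathbb{A}}
\newcommand{\sB}{\mathbb{B}}
\newcommand{\sC}{\mathbb{C}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\gen}[1]{\langle #1\rangle}

\begin{document}
\maketitle

\begin{abstract}
The Bodirsky--Pinsker conjecture predicts a complexity dichotomy for the constraint satisfaction problems of first-order reducts of finitely bounded homogeneous structures. For finite templates there is a second dichotomy, due to Larose and Tesson: every CSP is either first-order definable or hard for logarithmic space. Dorochko and Wrona recently extended it to first-order expansions of finitely bounded homogeneous model-complete cores.

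We prove this second dichotomy in the whole scope of the conjecture. If $\sA$ is any first-order reduct of a finitely bounded homogeneous structure, then either $\csp(\sA)$ has finite duality, and so is first-order definable, or it is L-hard under first-order reductions. We assume nothing about the core of $\sA$, and we do not assume a Ramsey expansion. The hard case occurs exactly when the core defines a certain kind of implication from a relation to itself. The dichotomy carries over to guarded monotone SNP, and it fails without finite boundedness.
\end{abstract}

\section{Introduction}

An instance of the constraint satisfaction problem $\csp(\sA)$ is a finite set of atomic formulas over a relational structure $\sA$, called the template. The task is to decide whether they can be satisfied simultaneously in $\sA$. (All signatures in this paper are finite.) For finite templates the problem is in P or NP-complete. This was conjectured by Feder and Vardi~\cite{FV} and proved by Bulatov~\cite{Bulatov} and Zhuk~\cite{Zhuk}.

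Many natural problems need an infinite template. Acyclicity of digraphs, triangle-freeness of graphs and many problems of qualitative reasoning are examples. Bodirsky and Pinsker conjectured that the dichotomy extends to all first-order reducts of finitely bounded homogeneous structures, see~\cite{Book}. The conjecture has been confirmed for the reducts of particular structures, such as $(\mathbb{Q};<)$~\cite{BK} and the homogeneous graphs~\cite{BMPP}, but it is open in general.

Finite templates obey another dichotomy at the bottom of the complexity scale. Larose and Tesson~\cite{LT} showed that a finite-domain CSP which is not first-order definable is hard for the class L of problems solvable in logarithmic space. This suggests the following question.

\begin{question}\label{q:main}
Let $\sA$ be a first-order reduct of a finitely bounded homogeneous structure. Is $\csp(\sA)$ either first-order definable or L-hard?
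\end{question}

The strongest earlier result we know of is due to Dorochko and Wrona~\cite{DW}. They give a positive answer when $\sA$ is a first-order \emph{expansion} of a finitely bounded homogeneous structure which is moreover a \emph{model-complete core}. Under these two assumptions the orbits of the homogeneous structure can be used as constraints, and its bounds tell which systems of orbits are satisfiable. For a general reduct these two tools belong to different structures. The orbits that can be used as constraints are those of the core of $\sA$, and the definitions give no reason for that core to be finitely bounded, or homogeneous in a finite signature. The usual link between the two structures is a canonical function, and the standard way to obtain one requires a Ramsey expansion.

\subsection{Our results}

We answer Question~\ref{q:main} in full. Say that $\csp(\sA)$ has \emph{finite duality} if there is a number $n$ such that an instance is satisfiable whenever every set of at most $n$ of its constraints is.

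\begin{flushleft}
\textbf{Main result.} \textit{Let $\sA$ be a first-order reduct of a finitely bounded homogeneous structure. Then either $\csp(\sA)$ has finite duality and is first-order definable, or it is L-hard under first-order reductions.}
\end{flushleft}

In the first case the number $n$ can be bounded in terms of the homogeneous structure and the arities of $\sA$ (Corollary~\ref{cor:uniform}). The same dichotomy follows for all problems in the logic GMSNP (Corollary~\ref{cor:gmsnp}). Finite boundedness cannot be dropped, even for homogeneous digraphs (Proposition~\ref{prop:henson}).

The starting point is Wrona's method for bounding relational width~\cite{Wrona}, developed further in~\cite{NP,NPW}. One shrinks the relations of an instance until each is a single orbit. If shrinking one relation disturbs another, then the template defines an \emph{implication} between them, so the process succeeds when suitable implications are absent. In~\cite{Wrona} they are excluded by polymorphisms. Here, as in~\cite{DW}, cycles of implications are excluded because they give L-hardness.

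The method ends with a locally consistent system of orbits. In~\cite{Wrona} the bounds show at once that such a system has a solution. In our setting this last step is the main difficulty, and we overcome it as follows. First, we make the shrinking process canonical, which turns it into an operation on orbits. Second, we count orbits to show that the relevant orbits of the core are determined by their projections of bounded arity. Third, we use the operation to carry out the partite construction of Ne\v{s}et\v{r}il and R\"odl~\cite{NR} inside the core. This supplies the Ramsey-type statement needed to apply the bounds of the homogeneous structure.

\subsection{Outline of the paper}

Section~\ref{sect:prelim} fixes notation and introduces implications. Section~\ref{sect:operations} constructs the operation on orbits, and Section~\ref{sect:consistency} deals with local consistency. Section~\ref{sect:conditions} contains the two lemmas that lead from local consistency to solutions. Section~\ref{sect:classification} combines them with the hardness proof. The longer proofs are given in full in the appendices.

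\section{Preliminaries}\label{sect:prelim}

\subsection{Structures, reducts and cores}

A countable structure is \emph{homogeneous} if all isomorphisms between its finite substructures extend to automorphisms. It is \emph{finitely bounded} if there are finitely many finite structures, its \emph{bounds}, such that a finite structure embeds into it exactly when it embeds no bound. A \emph{first-order reduct} of $\sB$ has the same domain as $\sB$, and its relations are first-order definable in $\sB$.

Throughout, $\sB$ is finitely bounded and homogeneous, and $\sA$ is a first-order reduct of $\sB$. We fix $k\ge 2$ that bounds the arities of $\sA$ and $\sB$, and $m\ge k+1$ that bounds the sizes of the bounds. By homogeneity, $\Aut(\sB)$ has $2^{O(r^k)}$ orbits of $r$-tuples. The next observation is the basis of the reduction to finite templates in~\cite{BM}.

\begin{observation}\label{obs:patch}
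Let $X$ be a finite set. Suppose that for every $Y\subseteq X$ with $|Y|\le m$ we have a map $h_Y\colon Y\to\sB$, and that for $T\subseteq Y$ with $|T|\le k$ the $\Aut(\sB)$-orbit of $h_Y|_T$ depends only on $T$. Then there is $h\colon X\to\sB$ such that $h|_T$ lies in this orbit for every such $T$.
\end{observation}

\begin{proof}
Pull back the relations of $\sB$ and equality along the maps $h_Y$. By the assumption, this defines relations on $X$ unambiguously. Since $m\ge k+1\ge3$, the pullback of equality is an equivalence relation compatible with the other relations. Every substructure of the quotient with at most $m$ elements embeds into $\sB$, and hence so does the quotient. Homogeneity gives the statement about orbits.
\end{proof}

A \emph{pp-formula} is an existentially quantified conjunction of atomic formulas.

\begin{theorem}[\cite{Cores}]\label{thm:core}
Every finite or $\omega$-categorical structure is homomorphically equivalent to a finite or $\omega$-categorical structure, its model-complete core, in which every orbit of tuples is pp-definable.
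\end{theorem}

We write $\sC$ for the model-complete core of $\sA$, and $C$ for its domain. Unless stated otherwise, orbits are orbits of $\Aut(\sC)$.

\subsection{Definable relations}

A \emph{relation on} a finite set $X$ of variables is a set of maps $X\to C$. We write $R[T]$ for the projection of $R$ to $T\subseteq X$. If $R$ is on $X$ and $R'$ is on $X'$, then $R\wedge R'$ is the relation on $X\cup X'$ that imposes both. To \emph{glue} $R$ and $R'$ along $T$ is to rename variables so that $X\cap X'=T$ and to take $R\wedge R'$. If $R[T]=R'[T]$, the result projects onto both $R$ and $R'$.

A relation is \emph{definable} if it has a pp-definition in $\sC$ without equality atoms. (A symbol of the signature that happens to denote equality may be used like any other.) Definable relations are unions of orbits, so there are finitely many on each $X$. They are closed under conjunction, projection, renaming and adding unconstrained variables. We write $\gen{S_1,\dots,S_n}$ for the least definable relation containing the relations $S_1,\dots,S_n$ on $X$. The closure properties give
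\begin{equation}\label{eq:gen}
\gen{S_1,\dots,S_n}[T]=\gen{S_1[T],\dots,S_n[T]}.
\end{equation}

A \emph{type} is a definable orbit. Projections of types are types. Every orbit of injective maps is a type: eliminating the equality atoms from its pp-definition merges no two free variables.

A non-empty definable relation $D$ on $T$ is \emph{flat} if $D[T']$ is a single orbit for every $T'\subsetneq T$.

\begin{observation}\label{obs:flat}
A flat relation $D$ on $T$ with at least two orbits contains an orbit of injective maps. If $|T|\ge3$, then all its members are injective.
\end{observation}

\begin{proof}
This is trivial for $|T|=1$. For $|T|=2$ at most one orbit in $D$ is not injective. Let $|T|\ge 3$. If one member of $D$ identifies two variables $u,v$, then all do. The orbit of a member is then determined by its restriction to $T\setminus\{u\}$, so $D$ is a single orbit.
\end{proof}

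\subsection{The constraint satisfaction problem}

Since $\csp(\sA)=\csp(\sC)$, we work over $\sC$. An \emph{instance} on $X$ is a set of definable relations, called \emph{constraints}, on subsets of $X$. This includes the instances of $\csp(\sA)$. An instance is \emph{$n$-satisfiable} if every set of at most $n$ of its constraints is satisfied by some map $X\to C$.

A CSP with finite duality is first-order definable, since it suffices to forbid homomorphic images of finitely many instances. No first-order definable problem is L-hard under first-order reductions, because parity is not in $\mathrm{AC}^0$~\cite{FSS}.

\subsection{Implications}

The following notions are versions, for arbitrary arity, of the efficient entailment of~\cite{Wrona}.

\begin{definition}\label{def:self}
Let $\bar p,\bar x,\bar y$ be disjoint tuples of distinct variables with $|\bar x|=|\bar y|$. The tuple $\bar p$ may be empty. A \emph{self-implication} consists of definable relations $R(\bar p,\bar x,\bar y)$ and $\emptyset\ne B(\bar p,\bar x)\subsetneq D(\bar p,\bar x)$ such that
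\begin{enumerate}
\item the projections of $R$ to $(\bar p,\bar x)$ and to $(\bar p,\bar y)$ are both $D$,
\item $R(\bar p,\bar x,\bar y)\wedge B(\bar p,\bar x)$ entails $B(\bar p,\bar y)$, and
\item $B$ and $D$ have the same projection to $\bar p$.
\end{enumerate}
We call $\sC$ \emph{acyclic} if it has no self-implication.
\end{definition}

For example, $(\mathbb{Q};<)$ has the self-implication in which $R(p,x,y)$ is $x<y$, the relation $B(p,x)$ is $p<x$, and $D=\mathbb{Q}^2$.

A \emph{split} on $T$ is a pair $(B,D)$ of definable relations on $T$ with $\emptyset\neq B\subsetneq D$ and $B[T']=D[T']$ for all $T'\subsetneq T$. If $D$ is flat, then every non-empty definable $B\subsetneq D$ gives a split. Acyclicity lets us rank splits so that their effects travel only upwards.

\begin{lemma}\label{lem:rank}
Let $\sC$ be acyclic. One can assign to every split a \emph{rank} in a linearly ordered set, invariantly under renaming variables, so that the following holds. Let $R$ be definable, let $(B,R[U])$ be a split, and suppose that $U\not\subseteq T$ and $(R\wedge B)[T]\ne R[T]$. Then for some $T'\subseteq T$ the pair $((R\wedge B)[T'],R[T'])$ is a split of higher rank than $(B,R[U])$. If $R[T]$ is flat, then $T'=T$.
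\end{lemma}

\section{Canonical Operations over Acyclic Cores}\label{sect:operations}

In Sections~\ref{sect:operations}--\ref{sect:conditions} we assume that $\sC$ is acyclic. From now on every set of variables is linearly ordered, and subsets carry the induced order. When we glue along an order isomorphism, we order the union by any common extension of the two orders.

\begin{definition}
A \emph{shrinking} $\sigma$ assigns to every non-empty definable relation $R$ a non-empty definable $\sigma(R)\subseteq R$. It must commute with order isomorphisms of the variables and satisfy $\sigma(R)[T]=\sigma(R[T])$ for all $T$. A \emph{selector} is a shrinking whose values are types.
\end{definition}

Selectors play the role of the set functions of~\cite{FV,DP}. Given a selector $g$ and types $x,y$ on the same set, put
\[
x\cdot y=g\gen{x,y}.
\]
This operation is commutative and idempotent. By~\eqref{eq:gen} it commutes with projections.

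Consider the sequence $x_0=x$, $x_{i+1}=x_i\cdot y$. The relations $\gen{x_i,y}$ decrease, so the sequence is eventually constant. We write $x*y$ for its final value. The operation $*$ also commutes with projections, and
\begin{equation}\label{eq:star}
(x*y)\cdot y=x*y,\qquad\qquad x\cdot y=x\ \Longrightarrow\ x*y=x .
\end{equation}

Let $B\subseteq D$ be non-empty definable relations. We call $B$ \emph{closed in} $D$ if for all types $x\subseteq B$ and $y\subseteq D$ with $x\cdot y=y$ we have $y\subseteq B$. This is closure under semilattice edges in the sense of Bulatov~\cite{Edges}.

\begin{observation}\label{obs:closed}
For every selector the following hold.
\begin{enumerate}
\item Being closed is transitive. If $B$ is closed in $D$ and meets a definable $D'\subseteq D$, then $B\cap D'$ is closed in $D'$. A definable subrelation of $D$ that contains all types in $D$ is closed.
\item If $B$ is closed in $R[U]$, then $R\wedge B$ is closed in $R$.
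\item If $S$ is closed in $R$, then $S[T]$ is closed in $R[T]$.
\end{enumerate}
\end{observation}

\begin{proof}
Items 1 and 2 are immediate. For Item~3, let $x\subseteq S[T]$ and $y\subseteq R[T]$ be types with $x\cdot y=y$. Put $x'=g(S\wedge x)$ and $y'=g(R\wedge y)*x'$. Then $y'\subseteq R$, and $x'\cdot y'=y'$ by~\eqref{eq:star}. Hence $y'\subseteq S$. Finally $y'[T]=y*x=y$.
\end{proof}

A selector is obtained by always imposing an available split of highest rank. Repeating the construction with preference for closed subrelations gives a better one.

\begin{lemma}\label{lem:selector}
There is a selector $g$ such that $g(B)=g(D)$ whenever $D$ is a flat relation on at most $k$ variables and $B$ is closed in $D$ with respect to $g$.
\end{lemma}

We fix such a $g$. All closed subrelations of a flat $D$ on at most $k$ variables contain $g(D)$. Hence there is a least one, which we denote by $\tau(D)$. It has no proper closed subrelation. Inside these relations, choices can be made independently.

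\begin{lemma}\label{lem:indep}
Let $R$ be definable, and let $T_1,\dots,T_n$ be distinct sets of variables of the same size $j\le k$ such that every $R[T_i]$ is flat. If $x_i\subseteq\tau(R[T_i])$ are types, then $R\wedge x_1\wedge\dots\wedge x_n\ne\emptyset$.
\end{lemma}

This resembles Bulatov's rectangularity results~\cite{Edges}. Its proof uses the central relations familiar from~\cite{Zhuk}.

The last lemma of this section replaces homogeneity of the core. The reason it holds is that independent choices on sets of more than $k$ variables would produce too many orbits in $\sB$. Orbit growth has been used in a similar spirit in~\cite{BKOPP}.

\begin{lemma}\label{lem:arity}
Two types on $X$ with the same projections to all sets of at most $k$ variables are equal.
\end{lemma}

\section{Consistency and Patterns}\label{sect:consistency}

Our counterpart of the simple minimal instances of~\cite{Wrona} is the following.

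\begin{definition}
Let $\ell\ge k$. An \emph{$\ell$-pattern} $G$ on $X$ assigns a type $G_T$ on $T$ to every $T\subseteq X$ with $|T|\le\ell$, so that $G_T[T']=G_{T'}$ for $T'\subseteq T$. Its \emph{$j$-skeleton} is the family of the $G_T$ with $|T|\le j$. The pattern is \emph{solvable} if its $k$-skeleton is a satisfiable instance.
\end{definition}

We regard a type $Z$ on $X$ as a pattern, with $Z_T=Z[T]$. The operations $\cdot$ and $*$ apply to patterns set by set, and the results are again patterns. A pattern $G$ \emph{satisfies} a constraint $R$ on $T$ if $G_T\subseteq R$.

\begin{lemma}\label{lem:propagation}
For every $\ell\ge k$ there is a number $n$ such that every $n$-satisfiable instance whose constraints have at most $\ell$ variables is satisfied by some $\ell$-pattern. The number $n$ depends only on $\ell$ and on an upper bound for the number of definable relations on $2\ell$ variables.
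\end{lemma}

If constraint propagation finds no contradiction, then applying $g$ to its result gives the pattern. Otherwise the contradiction has a tree-shaped derivation. A smallest such derivation has bounded size, since a long path in it could either be cut or be turned into a self-implication. A similar alternative between cutting and iterating appears in~\cite{AC}.

\section{Conditions Sufficient for Solvability of Patterns}\label{sect:conditions}

We want to show that all $\ell$-patterns are solvable once $\ell$ is large. This is the last of a sequence of statements that we prove by downward induction on $j$. Let $1\le j\le k$. In each statement the number $\ell$ is independent of $X$.

\begin{description}
\item[$(S_0)$] For some $\ell$, every $\ell$-pattern is solvable.
\item[$(S_j)$] For some $\ell$ the following holds. Let $G$ be an $\ell$-pattern and $Z$ a type, both on $X$, with $Z\cdot G=G$. Suppose that there is a set $U\subseteq X$ of size $j$ such that $Z_T=G_T$ for all $T\neq U$ with $|T|\le j$. Then $G$ is solvable.
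\item[$(A_j)$] For some $\ell$ the following holds. Let $G$ be an $\ell$-pattern and $Z$ a type, both on $X$, with the same $(j-1)$-skeleton. Then some type $W$ on $X$ has the $j$-skeleton of $Z\cdot G$ and satisfies $W_T=Z_T$ whenever $|T|\le k$ and $Z_T=G_T$.
\end{description}

Each statement remains true when $\ell$ is increased. Statement $(S_j)$ allows us to change the $j$-skeleton of a solution on one set. Statement $(A_j)$ allows us to change it on many sets at once.

\begin{lemma}\label{lem:ramsey}
Let $0\le j\le k$. If $(A_i)$ holds for all $i$ with $j<i\le k$, then $(S_j)$ holds.
\end{lemma}

Here is the idea. Each small part of $G$ has a solution in $\sA$, but different parts may use different orbits of $\sB$ on their common variables. We therefore build a satisfiable instance out of many copies of these parts. It is arranged so that in any solution one can find a copy of each part for which the orbits match. Observation~\ref{obs:patch} then applies. The instance comes from the partite construction, and the statements $(A_i)$ keep it satisfiable at every step.

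\begin{lemma}\label{lem:absorb}
Let $1\le j\le k$. If $(S_j)$ holds, then so does $(A_j)$.
\end{lemma}

For this lemma we enlarge the relations $Z_T$ to $\gen{Z_T,G_T}$, one set $T$ of size $j$ at a time, in an order given by the ranks. After each step we show that the types selected by $g$ are still jointly satisfiable. By $(S_j)$, the satisfiable choices on the enlarged set form a closed subrelation of the locally satisfiable ones. Lemmas~\ref{lem:selector} and~\ref{lem:indep} then show that the choice of $g$ is among them.

\section{Constraint Languages with Finite Duality}\label{sect:classification}

\subsection{Acyclic Cores and Finite Duality}

\begin{proposition}\label{prop:duality}
If $\sC$ is acyclic, then $\csp(\sA)$ has finite duality.
\end{proposition}

\begin{proof}
Lemmas~\ref{lem:ramsey} and~\ref{lem:absorb} give in turn $(S_k),(A_k),(S_{k-1}),\dots,(A_1),(S_0)$. Take $\ell$ from $(S_0)$, and take $n$ for this $\ell$ from Lemma~\ref{lem:propagation}. An $n$-satisfiable instance of $\csp(\sA)$ is satisfied by an $\ell$-pattern, and this pattern is solvable. The constraints have at most $k$ variables, so a map that satisfies the $k$-skeleton satisfies the instance.
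\end{proof}

\subsection{Self-Implications and L-Hardness}

We use the following problem: given a digraph that is a directed path, and vertices $s,t$, decide whether $t$ is reachable from $s$. Etessami~\cite{Etessami} proved that it is L-complete under first-order reductions.

\begin{proposition}\label{prop:hard}
If $\sC$ has a self-implication, then $\csp(\sA)$ is L-hard under first-order reductions.
\end{proposition}

\begin{proof}
Let $R,B,D$ be as in Definition~\ref{def:self}, and let $O\subseteq D\setminus B$ be an orbit. Given a path, delete the arc entering $s$, if there is one. Take variables $\bar p$, and a tuple $\bar x_v$ for every vertex $v$. Impose $R(\bar p,\bar x_u,\bar x_v)$ for every remaining arc $(u,v)$, as well as $B(\bar p,\bar x_s)$ and $O(\bar p,\bar x_t)$.

To impose $O$, we merge the variables that are equal on $O$ and impose the resulting orbit of injective maps. Only a fixed number of variables is merged. Replacing each constraint by its definition therefore gives a first-order reduction.

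If $t$ is reachable from $s$, then $B$ propagates to $(\bar p,\bar x_t)$, and the instance is unsatisfiable. Otherwise we have two paths. One contains $t$, and the other starts at $s$. Choose $(\bar c,\bar d)\in O$. By Item~3 of Definition~\ref{def:self} there is $(\bar c,\bar d')\in B$. Assign $\bar c,\bar d,\bar d'$ to $\bar p,\bar x_t,\bar x_s$. By Item~1, this assignment extends along both paths in both directions. As L is closed under complement, the claim follows.
\end{proof}

\subsection{The Main Result}

\begin{theorem}\label{thm:main}
Let $\sA$ be a first-order reduct of a finitely bounded homogeneous structure. Exactly one of the following holds.
\begin{enumerate}
\item The model-complete core of $\sA$ is acyclic, and $\csp(\sA)$ has finite duality and is first-order definable.
\item The model-complete core of $\sA$ has a self-implication, and $\csp(\sA)$ is L-hard under first-order reductions.
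\end{enumerate}
\end{theorem}

\begin{proof}
Combine Propositions~\ref{prop:duality} and~\ref{prop:hard}.
\end{proof}

The proof also bounds the size of the obstructions.

\begin{corollary}\label{cor:uniform}
From $k$, $m$ and the signature of $\sB$ one can compute a number $n$ with the following property. If $\csp(\sA)$ is first-order definable, then all its $n$-satisfiable instances are satisfiable.
\end{corollary}

\begin{proof}
Let $e\colon\sC\to\sA$ and $f\colon\sA\to\sC$ be homomorphisms. By Theorem~\ref{thm:core}, $f\circ e$ preserves all orbits. Thus a tuple $\bar c$ satisfies a pp-formula in $\sC$ exactly when $e(\bar c)$ satisfies it in $\sA$. So pp-formulas that are equivalent in $\sA$ are equivalent in $\sC$. This bounds the number of definable relations of each arity in terms of the signature of $\sB$. All numbers $\ell$ chosen in the proofs of Lemmas~\ref{lem:ramsey} and~\ref{lem:absorb} are obtained from $k$, $m$ and the numbers of Lemma~\ref{lem:propagation}, and the proof of that lemma is effective.
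\end{proof}

Every problem expressible in guarded monotone SNP (GMSNP) is a finite union of CSPs of reducts of finitely bounded homogeneous structures~\cite{ASNP}.

\begin{corollary}\label{cor:gmsnp}
Every finite union of CSPs of first-order reducts of finitely bounded homogeneous structures over a common signature is first-order definable or L-hard. In particular, this holds for every problem in GMSNP.
\end{corollary}

\begin{proof}
Write the union as $\csp(\sA_1)\cup\dots\cup\csp(\sA_r)$ with no member contained in another. If all members are first-order definable, so is the union. Otherwise one of them, say $\csp(\sA_1)$, is L-hard. For $i>1$ choose $\J_i\in\csp(\sA_1)\setminus\csp(\sA_i)$. Adding disjoint copies of $\J_2,\dots,\J_r$ to the input reduces $\csp(\sA_1)$ to the union.
\end{proof}

Finally we show that homogeneity alone does not suffice. The use of Henson digraphs for diagonalization follows~\cite{BG}.

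\begin{proposition}\label{prop:henson}
There is a homogeneous digraph whose CSP is neither first-order definable nor L-hard under first-order reductions.
\end{proposition}

\begin{proof}
Henson~\cite{Henson} found an infinite set $\mathcal T$ of finite tournaments, none of which embeds into another. For every $\mathcal S\subseteq\mathcal T$ there is a homogeneous digraph $\mathbb H_{\mathcal S}$ whose finite substructures are the oriented graphs that contain no member of $\mathcal S$. These are also the satisfiable instances of its CSP, which is therefore first-order definable for finite $\mathcal S$.

Enumerate the first-order reductions as $f_1,f_2,\dots$, and start with $\mathcal S=\emptyset$. At stage $i$ the set $\mathcal S$ is finite, so $f_i$ fails on some input $w_i$ as a reduction from parity to $\csp(\mathbb H_{\mathcal S})$. Add to $\mathcal S$ a new member of $\mathcal T$ that is larger than all of $f_1(w_1),\dots,f_i(w_i)$. In the limit every $f_i$ still fails on $w_i$, so the CSP is not L-hard. Each of the infinitely many members of $\mathcal S$ is a minimal unsatisfiable instance. Hence the CSP does not have finite duality. By Rossman's homomorphism preservation theorem~\cite{Rossman}, every first-order definable CSP does.
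\end{proof}

\section{Summary and Future Work}

We have shown that for first-order reducts of finitely bounded homogeneous structures:
\begin{enumerate}
\item a self-implication in the core makes the CSP L-hard, and
\item in the absence of self-implications the CSP has finite duality.
\end{enumerate}
Thus the dichotomy of Larose and Tesson holds for every template in the scope of the Bodirsky--Pinsker conjecture.

Two questions remain. The first is whether one can decide which case holds, given the bounds of $\sB$ and the definitions of the relations of $\sA$. By Corollary~\ref{cor:uniform}, the L-hard case is recursively enumerable. The second concerns the next level of the complexity scale. Larose and Tesson also gave criteria for NL-hardness and $\mathrm{Mod}_p\mathrm{L}$-hardness of finite templates. A corresponding classification of reducts would need a replacement for selectors in the presence of reversible implications, such as those that arise from equality or from $2$-colouring.

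\appendix

\section{Proof of Lemma~\ref{lem:rank}}

Consider the digraph whose vertices are the splits up to renaming. It has an arc from $(B,D)$ to $(B',D')$ if there are a definable $R$ and sets $U\neq U'$ such that, after renaming,
\begin{equation}\label{eq:arc}
R[U]=D,\qquad R[U']=D',\qquad (R\wedge B)[U']=B'.
\end{equation}
In this situation $U\not\subseteq U'$. Otherwise $U$ would be a proper subset of $U'$ with $B'[U]=B\neq D=D'[U]$, which is impossible for a split.

Suppose that the digraph has a directed cycle, possibly a loop. Glue the witnessing relations in a row, each along the set $U'$ of the previous one. We get a relation $R$ and sets $U,U'$ that satisfy~\eqref{eq:arc}, where $(B',D')$ is a copy of $(B,D)$. We still have $U\not\subseteq U'$, because a variable shared by $U$ and $U'$ lies in all the intermediate sets.

Enumerate $U$ and $U'$ so that the two copies of the split correspond. Put $f(i)=i'$ if the $i$-th variable of $U'$ is the $i'$-th variable of $U$. Then $f$ is a partial injection that is not total. Gluing $e$ copies of $R$ in a row preserves~\eqref{eq:arc} and replaces $f$ by $f^e$. Choose $e\geq 1$ such that $f^e$ is idempotent, so that it is the identity on its domain. Up to a common permutation of positions, we now have $U=(\bar p,\bar x)$ and $U'=(\bar p,\bar y)$ with $\bar x,\bar y$ disjoint and non-empty. Since $(B,D)$ is a split, $B$ and $D$ have the same projection to $\bar p$. Projecting to $U\cup U'$ gives a self-implication, a contradiction.

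Hence the arcs are contained in a strict linear order, which defines the ranks. Given $R,B,U,T$ as in the lemma, take a minimal $T'\subseteq T$ with $(R\wedge B)[T']\neq R[T']$. These two relations form a split, and $T'\ne U$. So $R$ witnesses an arc to this split. If $R[T]$ is flat, then its projections to proper subsets cannot shrink, and so $T'=T$. $\square$

\section{Proof of Lemma~\ref{lem:selector}}

Let $\mathcal K$ be a class of splits that is invariant under order isomorphisms. A \emph{$\mathcal K$-step} replaces a relation $R$ by $R\wedge B$, where $(B,R[U])\in\mathcal K$ for some $U$. Call $\mathcal K$ \emph{stable} if, for every such step, every split of the form $((R\wedge B)[T],R[T])$ belongs to $\mathcal K$.

\begin{observation}\label{obs:shrink}
For every stable $\mathcal K$ there is a shrinking $\sigma$ such that $\sigma(R)$ is obtained from $R$ by $\mathcal K$-steps and admits no further $\mathcal K$-step.
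\end{observation}

\begin{proof}
Compare the available steps first by the rank of the split, then by the lexicographic order of the sets $U$, and then by a fixed linear order on splits up to order isomorphism. Always perform the greatest available step. The process ends, and we let $\sigma(R)$ be its result. Clearly $\sigma$ commutes with order isomorphisms.

Fix $T$, and consider a step of the process that is performed on a set $U$. If $U\not\subseteq T$, then the projection to $T$ does not change. Otherwise Lemma~\ref{lem:rank} and stability would give an available step of higher rank. If $U\subseteq T$, then the step is also the greatest one available for $R[T]$, and $(R\wedge B)[T]=R[T]\wedge B$. At the end no step is available for the projection to $T$. Hence $\sigma(R)[T]=\sigma(R[T])$.
\end{proof}

For the class of all splits, $\sigma$ is a selector. Otherwise take a minimal $T$ for which $\sigma(R)[T]$ is not a single orbit. This relation is flat, so it properly contains a type by Observation~\ref{obs:flat}. That gives a further step.

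Call a selector $g$ \emph{$n$-good} if $g(B)=g(D)$ whenever $D$ is flat with at most $n$ orbits and $B$ is $g$-closed in $D$. Every selector is $1$-good. Relations on at most $k$ variables have a bounded number of orbits. So it suffices to turn an $n$-good selector $g$ into an $(n+1)$-good one.

By Observation~\ref{obs:closed}, the class of splits $(B,D)$ with $B$ being $g$-closed in $D$ is stable. Let $\sigma$ be the corresponding shrinking, and consider the selector $g'=g\circ\sigma$. For flat $D$, the relation $\sigma(D)$ is $g$-closed in $D$ and has no proper $g$-closed subrelation. As $g$ is $n$-good, $g'$ agrees with $g$ on flat relations with at most $n$ orbits. Inside such relations the two notions of closedness therefore coincide, and $g'$ is $n$-good.

Now let $D$ be flat with $n+1$ orbits, and put $B_0=\sigma(D)$. If $B_0=D$, then $g$ and $g'$ agree on all non-empty definable subrelations of $D$. So $D$ has no proper $g'$-closed subrelation, and there is nothing to prove.

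Assume that $B_0\ne D$. Put $y=g'(D)=g(B_0)$, and let $B\subsetneq D$ be $g'$-closed. We first show that $B$ meets $B_0$. Take a type $x\subseteq B$ and put $D'=\gen{x,y}$.
\begin{itemize}
\item If $D'=D$, then $g'\gen{x,y}=y$, and hence $y\subseteq B$.
\item If $D'\ne D$, then $D'$ has at most $n$ orbits. Both $B\cap D'$ and $B_0\cap D'$ are closed in $D'$, so both contain $g(D')$.
\end{itemize}
Thus $B\cap B_0$ is non-empty. It is closed both in $B$ and in $B_0$, and these relations have at most $n$ orbits. Therefore $g'(B)=g(B)=g(B\cap B_0)=g(B_0)=g'(D)$. $\square$

\section{Proof of Lemma~\ref{lem:indep}}

Call a flat relation \emph{minimal} if it has no proper closed subrelation. By Observation~\ref{obs:closed}, a definable subrelation of a minimal relation $D$ that contains all types in $D$ is equal to $D$.

A \emph{link} is a definable relation $R$ together with two distinct sets $T,T'$ of size $j$ such that $D=R[T]$ and $D'=R[T']$ are minimal. Types $x\subseteq D$ and $z\subseteq D'$ are \emph{adjacent} if $R\wedge x\wedge z\ne\emptyset$. Every non-empty definable relation contains a type, so every type in $D$ or $D'$ has a neighbour. The link is \emph{complete} if all such pairs are adjacent. We show in three steps that every link is complete.

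\emph{Step 1: if some type in $D'$ is adjacent to all types in $D$, then the link is complete.}
Let $K$ be the intersection of the relations $(R\wedge x)[T']$ over all types $x\subseteq D$. It is definable and non-empty. It suffices to show that $K$ is closed in $D'$. Let $z\subseteq K$ and $z'\subseteq D'$ be types with $z\cdot z'=z'$, and put $N=(R\wedge z')[T]$. Suppose that $x\subseteq N$ and $x'\subseteq D$ are types with $x\cdot x'=x'$. The relation $R$ contains a type with projections $(x,z')$ and a type with projections $(x',z)$. Their product has projections $(x',z')$, so $x'\subseteq N$. Thus $N$ is closed in $D$. Hence $N=D$, that is, $z'\subseteq K$.

\emph{Step 2: in an incomplete link, some two types in $D$ have no common neighbour.}
By Step~1 there are types $a_1,\dots,a_h\subseteq D$ without a common neighbour. Choose $h$ least possible, and suppose that $h\ge3$. Glue $h$ copies of $R$ along $T'$. The copies $T_1,\dots,T_h$ of $T$ are distinct, as $T\not\subseteq T'$. Impose $a_i$ on $T_i$ for all $i\ge3$, and consider the result between $T_1$ and $T_2$. Any $h-1$ types have a common neighbour. So $a_3$, placed on either side, is adjacent to every type on the other side. In particular both projections are $D$, and we have a link. It is complete by Step~1. But $a_1$ and $a_2$ are not adjacent in it, a contradiction.

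\emph{Step 3: there is no incomplete link.}
Given one, glue two copies of it along $T'$. We obtain a link between two copies of $D$ whose adjacency relation is reflexive and symmetric. It is incomplete by Step~2. Each repetition of this construction composes the adjacency relation with itself. So we reach an incomplete link $(R,T,T')$ whose adjacency relation is an equivalence relation on the types in $D$.

Let $B_0\subseteq D$ be a type, and let $B_{i+1}\subseteq D$ be the copy of $(R\wedge B_i)[T']$. Every type in $B_{i+1}$ is adjacent to a type in $B_i$. So all types in all $B_i$ are equivalent to $B_0$, and every $(B_i,D)$ is a split. By Lemma~\ref{lem:rank} their ranks increase strictly. This is impossible, as there are only finitely many splits on $T$.

We can now prove the lemma. Put $B_i=\tau(R[T_i])$ and $R'=R\wedge B_1\wedge\dots\wedge B_n$. This relation contains $g(R)$. By Observation~\ref{obs:closed} it is closed in $R$, and $R'[T_i]$ is closed in $R[T_i]$. Hence $R'[T_i]=B_i$, which is minimal. Since links are complete, $R'\wedge x_1$ still projects onto $B_i$ for every $i\ge2$. We continue in the same way with $x_2,\dots,x_n$. $\square$

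\section{Proof of Lemma~\ref{lem:arity}}

Suppose that the types $x\ne y$ agree on all sets of at most $k$ variables. Let $T$ be minimal with $x[T]\neq y[T]$. Then $n=|T|>k$, and $\gen{x[T],y[T]}$ is flat by~\eqref{eq:gen}. Let $D$ be an inclusion-minimal definable subrelation of it with at least two orbits. By Observation~\ref{obs:flat}, all orbits in $D$ are types. So the splits $(B,D)$ are exactly the pairs in which $B$ is an orbit in $D$. List these orbits as $O_1,O_2,\dots$ in non-increasing order of the rank of $(O_i,D)$.

Fix $N$. A \emph{transversal} is a subset of $T\times\{1,\dots,N\}$ that projects bijectively onto $T$. We identify it with $T$ by this projection. Let $R$ impose $D$ on every transversal. For $h\in D$, the map $(v,i)\mapsto h(v)$ belongs to $R$. Hence $R$ projects onto $D$ on every transversal.

Let $\mathcal Z$ be any set of transversals. We first impose $O_2$ on the members of $\mathcal Z$, and then $O_1$ on the other transversals, one at a time. We claim that every transversal not yet treated keeps the projection $D$. By Lemma~\ref{lem:rank}, such a projection can only shrink to an orbit of higher rank than the one imposed. In the second phase there is no such orbit. In the first phase it would have to be $O_1$. But the maps $(v,i)\mapsto h(v)$ with $h\in O_2$ satisfy everything imposed in that phase, so the projection contains $O_2$. This proves the claim.

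It follows that the final relation $R_{\mathcal Z}$ is non-empty. The $2^{N^n}$ relations $R_{\mathcal Z}$ are pairwise disjoint. Since $\sA$ and $\sC$ are homomorphically equivalent, their pp-definitions define non-empty and pairwise disjoint relations in $\sA$ as well. So $\Aut(\sB)$ has at least $2^{N^n}$ orbits of $nN$-tuples. For large $N$ this exceeds the bound $2^{O(N^k)}$. $\square$

\section{Proof of Lemma~\ref{lem:propagation}}

Let $\I$ be an instance on $X$ whose constraints have at most $\ell$ variables. A \emph{tree over $\I$} is a finite tree with the following labels. Each node $v$ carries a set $T_v\subseteq X$ of size at most $\ell$ and a relation $R_v$ on $T_v$, which is either a constraint of $\I$ or $C^{T_v}$. Each edge $uv$ carries a set $S_{uv}\subseteq T_u\cap T_v$. A \emph{solution} of the tree is a family of maps $h_v\in R_v$ such that $h_u$ and $h_v$ agree on $S_{uv}$ for every edge $uv$. A tree with root $v$ \emph{defines} the set of maps $h_v$ that occur in its solutions. This is a definable relation.

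Suppose first that every tree has a solution. Let $D_T$ be the intersection of the relations defined by all trees whose root carries $T$. Finitely many trees suffice for this intersection, and they can be joined at a new root. So $D_T$ is defined by a single tree and is non-empty. For $T'\subseteq T$, attaching a new root by an edge labelled $T'$ shows both $D_{T'}\subseteq D_T[T']$ and $D_T[T']\subseteq D_{T'}$. Hence the types $g(D_T)$ form an $\ell$-pattern that satisfies $\I$.

Otherwise, take a tree without a solution that has as few nodes as possible. The constraints of $\I$ that occur in it are jointly unsatisfiable. It remains to bound the size of this tree.

Each branch at a node $v$ imposes a definable relation on $T_v$. If two branches imposed the same relation, one could be deleted. So the degrees are bounded.

Consider a path with edges $e_1,\dots,e_r$ and labels $S_1,\dots,S_r$. Enumerate each label in increasing order. For $i<j$, the part of the tree between $e_i$ and $e_j$, with its side branches, defines a relation on a copy of $S_i$ and a copy of $S_j$ that overlap exactly in $S_i\cap S_{i+1}\cap\dots\cap S_j$. Colour the pair $(i,j)$ by the sizes of the two labels, the partial injection of positions that describes the overlap, and this relation. The number of colours is bounded in terms of $\ell$ and the number of definable relations on $2\ell$ variables.

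If $r$ is large, Ramsey's theorem gives $i_1<i_2<i_3<i_4$ such that all six pairs have the same colour. The partial injection is then idempotent. So the four labels share one tuple $\bar p$ of variables, always in the same positions, and $\bar p$ is the overlap for each pair. The common relation $M(\bar p,\bar x,\bar y)$ satisfies $M\circ M=M$, where composition keeps $\bar p$ fixed.

Let $P(\bar p,\bar x)$ be defined by the part of the tree before $e_{i_1}$, and $Q(\bar p,\bar x)$ by the part after $e_{i_4}$. Put
\[
P'(\bar p,\bar x)\equiv\exists\bar y\,\bigl(P(\bar p,\bar y)\wedge M(\bar p,\bar y,\bar x)\bigr),\qquad
Q'(\bar p,\bar x)\equiv\exists\bar y\,\bigl(M(\bar p,\bar x,\bar y)\wedge Q(\bar p,\bar y)\bigr).
\]
The tree has no solution and $M$ is idempotent, so $P'\cap Q'=\emptyset$.

Now delete the part between $e_{i_2}$ and $e_{i_3}$, and join the two remaining endpoints of these edges by an edge labelled $\bar p$. The new tree is smaller, so it has a solution. This means that $W=P'[\bar p]\cap Q'[\bar p]$ is non-empty. Define
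\begin{align*}
D(\bar p,\bar x)&\equiv W(\bar p)\wedge\exists\bar y\,M(\bar p,\bar y,\bar x)\wedge\exists\bar y\,M(\bar p,\bar x,\bar y),\\
R(\bar p,\bar x,\bar y)&\equiv M(\bar p,\bar x,\bar y)\wedge D(\bar p,\bar x)\wedge D(\bar p,\bar y),
\end{align*}
and put $B=D\cap P'$.

Since $M=M\circ M$, every $M$-step with parameters in $W$ factors through a tuple in $D$. This has three consequences. Both projections of $R$ are $D$. We have $B[\bar p]=W=D[\bar p]$. And $D$ meets $Q'$, so $B\ne D$. Moreover, $M\circ M=M$ shows that $R$ carries $B$ into $B$. Thus $R,B,D$ form a self-implication, a contradiction. So the lengths of paths are bounded too. $\square$

\section{Proof of Lemma~\ref{lem:ramsey}}

Let $\ell$ be the maximum of $m+k$ and the numbers given by $(A_{j+1}),\dots,(A_k)$. Let $G$ be an $\ell$-pattern on $X$. If $j\geq 1$, let $Z$ and $U$ be as in $(S_j)$. If $j=0$, put $U=\emptyset$.

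\subparagraph*{Pictures.}
A \emph{picture} consists of a finite ordered set $Y\supseteq U$, a non-decreasing map $\pi\colon Y\to X$ with $\pi^{-1}(u)=\{u\}$ for $u\in U$, and a family of subsets of $Y$ called \emph{pieces}. Every piece contains $U$, and $\pi$ is injective on it. We require that for every $T\subseteq X\setminus U$ with $|T|\le m$ some piece is mapped onto $T\cup U$.

The pattern $G$ lifts to the $\ell$-pattern $\hat G$ on $Y$ given by
\[
\hat G_T=g\gen{\{h\circ\pi|_T : h\in G_{\pi(T)}\}}.
\]
If $\pi$ is injective on $T$, then $\hat G_T$ is just a copy of $G_{\pi(T)}$. For $j\ge1$, the same formula lifts $Z$ to a type $\hat Z$ on $Y$.

A pattern $H$ on $Y$ is \emph{admissible} if $H_T=\hat G_T$ for every set $T$ of size at most $k$ that lies in a piece. Admissible patterns are closed under~$\cdot$. A \emph{solution} of the picture is an admissible type on $Y$. A solution exists as soon as some map $Y\to C$ satisfies all these constraints $\hat G_T$, since we can apply $g$ to the set of all such maps.

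\subparagraph*{Lines.}
Let $S\subseteq X\setminus U$ with $1\le|S|\le k$, and put $Y_S=\pi^{-1}(S\cup U)$. An \emph{$S$-section} is a subset of a piece that $\pi$ maps onto $S\cup U$. Let $\Sigma$ be the set of $S$-sections. For $N\ge1$ let
\[
Q=\{(y_1,\dots,y_N)\in Y_S^N:\pi(y_1)=\dots=\pi(y_N)\}.
\]
Order $Q$ lexicographically, and write $\pi$ also for the obvious map $Q\to S\cup U$.

A \emph{line} is a word $\lambda\in(\Sigma\cup\{\diamond\})^N$ in which $\diamond$ occurs. It gives a map $e_\lambda\colon Y_S\to Q$. The $i$-th coordinate of $e_\lambda(y)$ is $y$ if $\lambda_i=\diamond$, and otherwise it is the element of $\lambda_i$ lying over $\pi(y)$. The map $e_\lambda$ is an order embedding and commutes with $\pi$.

A type $q$ on $Q$ \emph{spreads} a pattern $H$ on $Y$ if $q[e_\lambda(T)]$ is the copy of $H_T$ for every line $\lambda$ and every $T\subseteq Y_S$ with $|T|\le k$. We call $H$ \emph{spreadable} if such a $q$ exists for all $S$ and $N$. A \emph{term} is an expression $t(a,b)$ built from the variables $a,b$ with the operation~$\cdot$.

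\begin{observation}\label{obs:spread}
\begin{enumerate}
\item The pattern $\hat G$ is spreadable, and spreadable patterns are closed under~$\cdot$.
\item Let $H$ be spreadable, let $t$ be a term with $t(H,\hat G)=H$, and let $p$ be a solution. Then $t(H,p)\cdot H$ is spreadable.
\end{enumerate}
\end{observation}

\begin{proof}
The type $g\gen{\{h\circ\pi:h\in G_{S\cup U}\}}$ on $Q$ spreads $\hat G$. If $q$ spreads $H$ and $q'$ spreads $H'$, then $q\cdot q'$ spreads $H\cdot H'$.

For Item~2, let $q$ spread $H$. Let $\mathrm{pr}_i\colon Q\to Y$ be the $i$-th coordinate map, and put $q_i=g\gen{\{h\circ\mathrm{pr}_i:h\in p\}}$. Fix a line $\lambda$ and a set $T\subseteq Y_S$ with $|T|\le k$, and identify $T$ with $e_\lambda(T)$.

If $\lambda_i=\diamond$, then $q_i[T]=p_T$. Otherwise $\mathrm{pr}_i\circ e_\lambda$ maps $Y_S$ onto the section $\lambda_i$. By admissibility and Lemma~\ref{lem:arity}, $p[\lambda_i]$ is the copy of $G_{S\cup U}$. Hence $q_i[T]=\hat G_T$. So $t(q,q_i)[T]$ is $t(H,p)_T$ in the first case and $H_T$ in the second. The first case occurs for some $i$. Therefore the type
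\[
g\gen{q,\,t(q,q_1),\dots,t(q,q_N)}
\]
projects on $T$ to $t(H,p)_T\cdot H_T$, as required.
\end{proof}

\begin{observation}\label{obs:solution}
A picture that has a solution has a spreadable solution.
\end{observation}

\begin{proof}
Call a pattern \emph{$i$-realized} if it has the same $i$-skeleton as some solution. For $i=j,\dots,k$ we construct an admissible, spreadable and $i$-realized pattern $H^i$, together with a term $t_i(a,b)$ in which $b$ occurs, such that
\[
t_i(H^i,\hat G)=H^i.
\]
A solution with the $k$-skeleton of $H^k$ is then spreadable.

\emph{The case $i=j$.} If $j=0$, take $H^0=\hat G$ and $t_0=b$. Let $j\ge1$. Take a solution $p'$ and put $p=p'*\hat Z$. The map $\pi$ is an order embedding on every piece, and $G*Z=G$ by~\eqref{eq:star}. So $p$ is again a solution. Put $H^j=p*\hat G$ and $t_j=a\cdot b$. Then $H^j$ is admissible, and $t_j(H^j,\hat G)=H^j$.

By Observation~\ref{obs:spread}, applied to $\hat G$ and the term $b$, the pattern $p\cdot\hat G$ is spreadable. Multiplying repeatedly by $\hat G$ shows that $H^j$ is spreadable.

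It remains to see that $H^j$ has the $j$-skeleton of $p$. Let $|T|\le j$. If $\pi(T)\ne U$, then $\hat G_T=\hat Z_T$, and so $p_T\cdot\hat G_T=p_T$ by~\eqref{eq:star}. If $\pi(T)=U$, then $T=U$ and $p_T=\hat G_T$. In both cases $H^j_T=p_T$.

\emph{From $i$ to $i+1$.} We use $(A_{i+1})$ in the following form.
\begin{itemize}
\item[($\dagger$)] If $H,H'$ are admissible patterns with the same $i$-skeleton and $H$ is $(i+1)$-realized, then $H\cdot H'$ is $(i+1)$-realized.
\end{itemize}
Indeed, apply $(A_{i+1})$ to $H'$ and a solution with the $(i+1)$-skeleton of $H$. The resulting type is admissible and has the $(i+1)$-skeleton of $H\cdot H'$.

Let $p$ be a solution with the $i$-skeleton of $H^i$. All subterms of $t_i(H^i,p)$ evaluate to admissible patterns with this $i$-skeleton. By ($\dagger$) and commutativity, those in which $p$ occurs are $(i+1)$-realized. Together with Observation~\ref{obs:spread}, this shows that $K^0=t_i(H^i,p)\cdot H^i$ has four properties: it is admissible, it is spreadable, it is $(i+1)$-realized, and it has the $i$-skeleton of $H^i$.

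Define $K^{n+1}=K^n\cdot t_i(K^n,\hat G)$. Suppose that $K^n$ has the four properties. Then $t_i(K^n,\hat G)$ is admissible and spreadable, and it has the $i$-skeleton of $t_i(H^i,\hat G)=H^i$. By ($\dagger$), $K^{n+1}$ has the four properties too.

There are finitely many $\ell$-patterns on $Y$, so $K^{n+e}=K^n$ for some $n$ and some $e\ge1$. Put $H^{i+1}=K^n$. Let $t_{i+1}$ be the $e$-fold iterate, in the variable $a$, of the term $a\cdot t_i(a,b)$.
\end{proof}

\subparagraph*{The partite construction.}
Let $Y_0$ be a picture with exactly one piece over $T\cup U$ for every $T\subseteq X\setminus U$ with $|T|\le m$, in which distinct pieces meet only in $U$. It has a solution: choose a member of $G_U$ and extend it on each piece to a member of $G_{T\cup U}$.

List the subsets of $X\setminus U$ of size between $1$ and $k$ as $S_1,\dots,S_r$. Given a picture $Y=Y_{i-1}$ with a solution, we build $Y_i$ as follows. Put $S=S_i$, and let $c$ be the number of $\Aut(\sB)$-orbits of maps $S\cup U\to\sB$. By the Hales--Jewett theorem~\cite{HJ} there is $N$ such that every colouring of $\Sigma^N$ with $c$ colours has a monochromatic line. This means that all words obtained from the line by substituting one element of $\Sigma$ for $\diamond$ have the same colour.

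Take $Q$ for this $N$, and identify each $u\in U$ with $(u,\dots,u)$. For every line $\lambda$, attach to $Q$ a new copy of $Y$ by identifying $Y_S$ with $e_\lambda(Y_S)$. The pieces of $Y_i$ are the pieces of these copies. The fibres of $\pi$ over $S\cup U$ are ordered as in $Q$. Every other fibre is ordered by concatenating the fibres of the copies.

The picture $Y_i$ has a solution. Indeed, by Observation~\ref{obs:solution} there are a solution $p$ of $Y$ and a type $q$ on $Q$ that spreads it. By Lemma~\ref{lem:arity}, $q[e_\lambda(Y_S)]$ is the copy of $p[Y_S]$ for every line $\lambda$. So any member of $q$ extends on every copy of $Y$ to a member of $p$.

Take a member of a solution of $Y_r$, and compose it with a homomorphism $\sC\to\sA$. We get a map $h'$ from $Y_r$ to the common domain of $\sA$ and $\sB$. Consider the last step of the construction. A word in $\Sigma^N$ determines, coordinate by coordinate, a subset of $Q$ that lies bijectively over $S_r\cup U$. Colour the word by the $\Aut(\sB)$-orbit of $h'$ on this subset. A monochromatic line gives a copy of $Y_{r-1}$ in which $h'$ has the same orbit on all $S_r$-sections. Repeat the argument inside this copy. In the end we obtain a copy of $Y_0$ in which, for every $i$, the map $h'$ has the same orbit on all $S_i$-sections.

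For $X'\subseteq X$ with $|X'|\le m$, read off a map $h_{X'}\colon X'\to\sB$ from the piece over $X'\cup U$ in this copy. Let $T\subseteq X'$ with $|T|\le k$. The orbit of $h_{X'}|_T$ depends only on $T$, because either $T\subseteq U$ or $T\setminus U$ is one of the sets $S_i$. Moreover, $h_{X'}|_T$ satisfies in $\sA$ the pp-formula $\varphi_T$ that defines $G_T$ in $\sC$.

Observation~\ref{obs:patch} gives a single map $h$ on $X$ with these orbits. Since $\Aut(\sB)\subseteq\Aut(\sA)$, the map $h$ satisfies all formulas $\varphi_T$ in $\sA$. Composing it with a homomorphism $\sA\to\sC$ shows that $G$ is solvable. $\square$

\section{Proof of Lemma~\ref{lem:absorb}}

Take $\ell'$ from $(S_j)$, take $n$ for $\ell'$ from Lemma~\ref{lem:propagation}, and put $\ell=k(n+1)$. Let $Z$ and $G$ be as in $(A_j)$. Let $\I$ be the instance that consists of all types $Z_T$ with $|T|\le k$ and $Z_T=G_T$. It contains the $(j-1)$-skeleton of $Z$.

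A \emph{list} $E$ assigns to every $T\subseteq X$ of size $j$ a definable relation $E_T$ with
\[
Z_T\subseteq E_T\subseteq\gen{Z_T,G_T}.
\]
All these relations are flat. For $Y\subseteq X$, let $R^E_Y$ be the relation on $Y$ that imposes all constraints of $\I$ and all relations $E_T$ whose variables lie in $Y$. It contains $Z[Y]$. The list is \emph{tight} if $R^E_Y[T]=E_T$ whenever $T\subseteq Y$, $|T|=j$ and $|Y|\le\ell$.

The largest list is tight, because for it $R^E_Y$ contains $\gen{Z_Y,G_Y}$. For this list we have $g(E_T)=(Z\cdot G)_T$. So it suffices to prove the following observation. The type $W$ is then obtained by applying $g$ to the set of all satisfying maps.

\begin{observation}
For every tight list $E$, the instance $\I\cup\{g(E_T):|T|=j\}$ is satisfiable.
\end{observation}

\begin{proof}
We use induction on the total number of orbits in $E$. If $E_T=Z_T$ for all $T$, then every member of $Z$ satisfies the instance.

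Otherwise, consider all splits $(B,E_U)$ with $|U|=j$ and $Z_U\subseteq B$, and choose one of highest rank. Let $E'$ be obtained from $E$ by replacing $E_U$ with $B$. This list is tight. Indeed, suppose that imposing $B$ on some $R^E_Y$ changed the projection to a set $T\ne U$ of size $j$. By Lemma~\ref{lem:rank} we would get a split $(B',E_T)$ of higher rank. Since $Z[Y]\subseteq R^E_Y\wedge B$, we would have $Z_T\subseteq B'$, contrary to the choice of $B$.

Put $\J=\I\cup\{g(E_T):|T|=j,\ T\neq U\}$. Define two definable relations $V\subseteq F\subseteq E_U$ as follows.
\begin{itemize}
\item $V$ consists of the members of $E_U$ that extend to a map satisfying $\J$.
\item $F$ consists of the members of $E_U$ that, for every set of at most $n$ constraints of $\J$, extend to a map satisfying this set.
\end{itemize}
By the induction hypothesis for $E'$, the relation $V$ is non-empty. We must show that $g(E_U)\subseteq V$. We do so by proving $g(E_U)=g(F)=g(V)$.

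For the first equality, take at most $n$ constraints of $\J$. Their variables, together with $U$, form a set $Y$ of size at most $\ell$. Apply Lemma~\ref{lem:indep} to $R^E_Y$. By tightness, and because $g(E_T)\subseteq\tau(E_T)$ for all $T$, every type in $\tau(E_U)$ is compatible with the chosen constraints. So $F$ contains all types in $\tau(E_U)$. By Observation~\ref{obs:closed}, $F\cap\tau(E_U)$ is closed in $\tau(E_U)$, and hence $\tau(E_U)\subseteq F$. Thus $\tau(E_U)$ is closed both in $E_U$ and in $F$. Lemma~\ref{lem:selector} gives $g(E_U)=g(\tau(E_U))=g(F)$.

For the second equality it suffices, by the same lemma, to show that $V$ is closed in $F$. Let $x\subseteq V$ and $y\subseteq F$ be types with $x\cdot y=y$. There is a type $Z'$ on $X$ that satisfies $\J\cup\{x\}$. The instance $\J\cup\{y\}$ is $n$-satisfiable, so by Lemma~\ref{lem:propagation} it is satisfied by an $\ell'$-pattern $G'$.

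Put $G''=G'*Z'$. This pattern satisfies $\J$. By~\eqref{eq:star} we have $G''_U=y*x=y$ and $Z'\cdot G''=G''$. The instance $\J$ prescribes a type on every set $T\ne U$ of size at most $j$, so $G''$ and $Z'$ agree on all these sets. By $(S_j)$, the pattern $G''$ is solvable. Hence $\J\cup\{y\}$ is satisfiable, that is, $y\subseteq V$.
\end{proof}

This completes the proof of the lemma. $\square$

\end{document}
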